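\documentclass[10pt,leqno]{amsart}
\usepackage{amssymb}

\newcommand\R{{\mathbb R}}
\newcommand\M{{\mathbb M}}
\newcommand\Pb{{\mathbb P}}
\newcommand\Eb{{\mathbb E}}
\newcommand\LL{{\mathcal L}}
\newcommand\PP{{\mathcal P}}
\newcommand\FF{{\bf F}}
\newcommand\ee{{\rm e}}
\newcommand\xx{\langle x\rangle}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\title[Exact rates under subcritical confinement]{Exact rates of convergence for the Fokker-Planck equation with subcritical confinement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to a multiplicative constant, the optimal rate of convergence to equilibrium in weighted Lebesgue spaces for the Fokker-Planck equation with a confinement force of size $|x|^{\gamma-1}$, $0<\gamma<1$. For stretched exponential weights we identify both the constant in the exponent and the power of $t$ in front of the exponential. The force is bounded and measurable, it need not be a gradient, and only a lower bound on its radial component is required. Matching lower bounds on the rate hold for every force which saturates that condition. This sharpens the main theorem of Kavian, Mischler and Ndao \cite{KMN} and extends it to critical and supercritical weights.
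\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper deals with the long time behaviour of the solutions to
\begin{equation}\label{eq:FP}
\partial_t f=\LL f:=\Delta f+{\rm div}(f\,\FF),\qquad f(0,\cdot)=f_0,
\end{equation}
on $\R^d$, $d\ge1$, where $\FF:\R^d\to\R^d$ is a bounded Borel force field. We fix $\gamma\in(0,1)$ and distinguish two situations. In both, $C_0,\delta>0$ and $R_0\ge1$ are arbitrary constants.

\smallskip\noindent{\bf The general case.} Throughout the paper we assume
\begin{equation}\label{eq:H1}
x\cdot\FF(x)\ge |x|^\gamma-C_0|x|^{-\delta},\qquad |x|\ge R_0 .
\end{equation}

\noindent{\bf The saturated case.} For the lower bounds we assume in addition
\begin{equation}\label{eq:H2}
x\cdot\FF(x)\le |x|^\gamma+C_0|x|^{-\delta},\qquad |x|\ge R_0 .
\end{equation}

With $\xx:=(1+|x|^2)^{1/2}$, the model force $\nabla(\xx^\gamma/\gamma)$ belongs to the saturated case. So does its sum with any bounded field orthogonal to $x$, for which the steady state is in general not explicit.

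We write $\M(f):=\int f\,dx$, $\|f\|_{L^p(m)}:=\|fm\|_{L^p}$ and $p':=p/(p-1)$. The notation $a\lesssim b$ means $a\le Cb$ with $C$ independent of $t$, $x$ and $f_0$, and $a\asymp b$ means $a\lesssim b\lesssim a$. The following facts are classical; they are justified in Section~\ref{sec:diffusion}.

\begin{prop}\label{prop:G}
Equation \eqref{eq:FP} defines a positive, mass conserving semigroup $S_\LL(t)$ on $L^1$. It has a unique steady state $G\ge0$ of mass one. Moreover $G$ is positive and bounded, and $S_\LL(t)f_0\to\Pi f_0:=\M(f_0)G$ in $L^1$ for every $f_0\in L^1$.
\end{prop}

To describe the speed of this convergence, we set
\[
\alpha:=2-\gamma,\qquad \sigma:=\frac{\gamma}{2-\gamma},
\]
and, for $a\in[0,1]$ and $y\ge0$,
\begin{align}
\Lambda(a)&:=\frac{2-\gamma}{\gamma}\left(\frac1{2-2\gamma}\int_0^a\bigl(v(1-v)\bigr)^{\frac{\gamma}{2-2\gamma}}\,dv\right)^{\frac{2-2\gamma}{2-\gamma}},\qquad \Lambda_*:=\Lambda(1),\label{eq:Lambda}\\
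I(y)&:=\max_{0\le a\le1}\bigl\{\Lambda(a)-a\,y^\gamma/\gamma\bigr\}.\label{eq:I}
\end{align}
Given $p\in[1,\infty]$, we consider four families of weights $m$, each with its rate $\Theta=\Theta_{m,p}$.
\begin{itemize}
\item[(W1)] For $m=\xx^k$ with $k>d/p'$,
\[
\Theta(t):=(1+t)^{-(k-d/p')/\alpha}.
\]
\item[(W2)] For $m=\exp(\kappa\xx^s)$ with $0<s<\gamma$ and $\kappa>0$, $\Theta(t):=(1+t)^\beta\ee^{-E(t)}$, where
\begin{equation}\label{eq:E}
\begin{split}
E(t)&:=\min_{y\ge0}\bigl\{\kappa\,t^{s/\alpha}y^s+t^\sigma I(y)\bigr\},\\
\beta&:=\frac1\alpha\Bigl[\frac{d-\min(s,\gamma/2)}{p'}-\Bigl(s-\frac\gamma2\Bigr)_+\Bigr].
\end{split}
\end{equation}
\item[(W3)] For $m=\exp(\kappa\xx^\gamma)$ with $0<\kappa<1/\gamma$,
\[
\Theta(t):=(1+t)^{\frac1\alpha\left[\frac{d-\gamma/2}{p'}-\frac\gamma2\right]}\exp\bigl(-\Lambda(\kappa\gamma)\,t^\sigma\bigr).
\]
\item[(W4)] For any continuous $m\gtrsim\exp(\xx^\gamma/\gamma)$,
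\[
\Theta(t):=\Theta_*(t):=(1+t)^{\frac1\alpha\left[d-\frac{3\gamma}2\right]}\exp\bigl(-\Lambda_*\,t^\sigma\bigr).
\]
\end{itemize}

The main result states that these are the true rates.

\begin{theo}\label{th:main}
Let $p,q\in[1,\infty]$, and let $m,\Theta$ be as in one of {\rm (W1)--(W4)}.

{\rm (i)} In the general case, for all $f_0\in L^p(m)$ and $t\ge1$,
\begin{equation}\label{eq:upper}
\|S_\LL(t)f_0-\M(f_0)G\|_{L^q}\lesssim\Theta(t)\,\|f_0\|_{L^p(m)} .
\end{equation}
When $q=p$, this holds for all $t\ge0$.

{\rm (ii)} In the saturated case, for all $t\ge1$,
\begin{equation}\label{eq:twosided}
\|S_\LL(t)-\Pi\|_{L^p(m)\to L^q}\asymp\Theta(t).
\end{equation}
For {\rm (W1)--(W3)}, the same is true of the restriction to data of mass zero.
\end{theo}

The fastest of these rates is also the exact rate of individual solutions.

\begin{theo}\label{th:individual}
In the saturated case, let $f_0\in L^p(\exp(\xx^\gamma/\gamma))$ for some $p<\infty$, with $\M(f_0)\ne0$, and let $q\in[1,\infty]$. There are $c,C>0$, depending on $f_0$, such that
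\[
c\,\Theta_*(t)\le\|S_\LL(t)f_0-\M(f_0)G\|_{L^q}\le C\,\Theta_*(t),\qquad t\ge1 .
\]
\end{theo}

The next remarks relate these statements to earlier work.

\begin{rem}
The closest result is the main theorem of O.~Kavian, S.~Mischler and M.~Ndao \cite{KMN}, which followed \cite{TV,RW,BCG,DFG}. It assumes $\FF\in C^1$ with $|D\FF|\lesssim\xx^{\gamma-2}$ and, for large $x$, $x\cdot\FF\ge|x|\xx^{\gamma-1}$ and ${\rm div}\,\FF\le C_F|x|^{\gamma-2}$. Such a force is bounded and satisfies \eqref{eq:H1}. For $q=p$, the rates obtained there are $(1+t)^{-b}$ with $b<(k-\max(d,C_F)/p')/\alpha$ for polynomial weights, and $\exp(-\lambda t^{s/\alpha})$ with some $\lambda>0$ for (W2) and (W3). The weights (W4) are not covered by that theorem.

Applying \eqref{eq:upper} to $f_0-\M(f_0)G$ gives the inequality of \cite{KMN} with the rates above. A smooth force equal to $x|x|^{\gamma-2}$ outside a ball satisfies both \eqref{eq:H2} and the assumptions of \cite{KMN}. Hence, by part (ii), no further improvement of the rate in that inequality is possible, for any $p$ and any weight, beyond a constant factor.
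\end{rem}

\begin{rem}
Other upper bounds have been derived from Harris-type theorems \cite{Hairer,CM}, from oscillation estimates \cite{Porretta} and from weighted Poincar\'e inequalities \cite{BDLS}. In particular, for (W1) with $p=q=1$, estimate \eqref{eq:upper} follows from the Harris approach and is not new. M.~Bre\v sar and A.~Mijatovi\'c \cite{BM} proved lower bounds for general ergodic diffusions which show that the power $\sigma$ is the right one. To our knowledge, none of these works identifies the optimal constant in the exponent, or the prefactor.
\end{rem}

\begin{rem}
For even potentials in dimension one, L.~Defaveri, E.~Barkai and D.~Kessler \cite{DBK1,DBK2} studied the relaxation of localized data by formal large deviation and WKB expansions, including prefactors. The constant $\Lambda_*$ is the one in \cite[(12)]{DBK1}, and $I(y)+y^\gamma/\gamma$ is one of the rate functions found there. Theorem~\ref{th:individual} proves that their constant is correct, in every dimension and without a potential. On the rigorous side, D.~Yafaev \cite{Yafaev} obtained the low energy asymptotics of radial Schr\"odinger operators with slowly decaying potentials, a class to which the model equation is conjugate. X.~P.~Wang \cite{Wang} proved subexponential local decay for related operators. We use no spectral theory.
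\end{rem}

\begin{rem}\label{rem:explicit}
For $\gamma=2/3$ one finds $\Lambda(a)=a\sqrt{3-2a}$ and $\Theta_*(t)=(1+t)^{3(d-1)/4}\ee^{-\sqrt t}$. For any $\gamma$ and the weights (W2), setting $r_t:=(\alpha t)^{1/\alpha}$, we have as $t\to\infty$
\begin{equation}\label{eq:Eexp}
E(t)=\kappa\,r_t^s-\frac{\kappa^2s^2}{4-3\gamma}\,r_t^{2s-\gamma}+O\bigl(r_t^{3s-2\gamma}\bigr).
\end{equation}
So $E(t)$ may be replaced by $\kappa r_t^s$ exactly when $s\le\gamma/2$. We do not compute the multiplicative constants in Theorem~\ref{th:main}. A particular force which violates \eqref{eq:H2} may of course give faster convergence.
\end{rem}

The proof rests on the dual equation with absorption on a large ball. Its solution $u(t,x)$ is the probability that the underlying diffusion, started at $x$, avoids the ball up to time $t$. We first determine $u$ up to constants, by means of explicit sub- and supersolutions. They combine the self-similar solution $t^\sigma I(|x|t^{-1/\alpha})$ of a Hamilton-Jacobi equation, as in \cite{DBK1}, with a Gaussian tail function, a device familiar from uniform saddle point approximations \cite{LR}. We then pass from $u$ to $S_\LL-\Pi$ without any loss. A first entrance decomposition gives the upper bound, through a defective renewal inequality, and a last exit decomposition gives the lower bound. These decompositions are standard in subgeometric ergodic theory \cite{TT}, and our treatment of the renewal inequality is in the spirit of \cite{CNW}.

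Section~\ref{sec:rate} collects the properties of $I$ and $\Theta$. Section~\ref{sec:u} contains the estimates on $u$. Theorem~\ref{th:main}(i) is proved in Section~\ref{sec:upper}, and the lower bounds in Section~\ref{sec:lower}.

\section{The function $I$ and the rates $\Theta$}\label{sec:rate}

From now on we use the variables
\[
r:=|x|,\qquad \ell:=t^{1/\alpha},\qquad N:=t^\sigma=\ell^\gamma,\qquad y:=r/\ell,
\]
and the constants
\[
y_*:=\alpha^{1/\alpha},\qquad \nu:=\frac\gamma{2-2\gamma},\qquad\eta:=\min(\gamma,2-2\gamma).
\]
Note that $\nu+1=\alpha/(2-2\gamma)=1/(1-\sigma)$.

\subsection{The Hamilton-Jacobi equation}

\begin{lem}\label{lem:I}
The function $I$ vanishes on $[y_*,\infty)$. On $(0,y_*]$ one has $I'=-\xi y^{\gamma-1}$, where $\xi:(0,y_*]\to[0,1)$ is a smooth bijection with $\xi'<0$. Furthermore, the following holds on $(0,y_*]$.

{\rm (a)} $I''>0$, $I''(y_*^-)=\frac12(4-3\gamma)y_*^{\gamma-2}$, $I(y)+\xi y^\gamma/\gamma=\Lambda(\xi)$, and
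\begin{equation}\label{eq:Inear0}
I(y)+y^\gamma/\gamma-\Lambda_*\asymp y^\alpha .
\end{equation}

{\rm (b)} $S(t,r):=NI(y)$ solves $S_t+S_r^2+r^{\gamma-1}S_r=0$, and $S_r=-\xi r^{\gamma-1}$.

{\rm (c)} $2\xi-1+y^\alpha/\alpha=\xi\,\omega(y)$, where $\omega\asymp1$ and $\omega=1+O(y^\eta)$.

{\rm (d)} $\zeta:=\sqrt{2I}$ is smooth up to $y_*$, $\zeta'<0$, $\zeta\asymp\xi\asymp y_*-y$, and
\[
\mu(y):=y\zeta''/\zeta'+d-1=d-\alpha+O(y^\eta).
\]
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:I}]
{\bf Step 1.} Let
\[
J(a):=\frac{\int_0^a(v(1-v))^\nu dv}{(a(1-a))^{\nu+1}}=\frac1{1-a}\int_0^1v^\nu\Bigl(\frac{1-av}{1-a}\Bigr)^\nu dv .
\]
The second expression is smooth for $a<1$, with $J'>0$ and
\[
J(0)=\frac1{\nu+1},\qquad \frac{J'(0)}{J(0)}=\frac{2(\nu+1)}{\nu+2},\qquad J(1^-)=\infty .
\]
Hence $Y:=((2-2\gamma)/J)^{1/\alpha}$ is a decreasing diffeomorphism from $[0,1)$ onto $(0,y_*]$. We define $\xi:=Y^{-1}$. Directly from \eqref{eq:Lambda},
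\begin{equation}\label{eq:LY}
\gamma\Lambda(a)=\alpha\,a(1-a)\,Y(a)^{2\gamma-2},\qquad\gamma\Lambda'(a)=Y(a)^\gamma .
\end{equation}
So $\Lambda$ is concave, and the maximum in \eqref{eq:I} is attained at $a=0$ if $y\ge y_*$ and at $a=\xi(y)$ if $0<y\le y_*$. In the latter range, $I=\Lambda(\xi)-\xi y^\gamma/\gamma$ and $I'=-\xi y^{\gamma-1}$. This gives $S_r=-\xi r^{\gamma-1}$. Since $N/t=\ell^{2\gamma-2}$, it also gives
\[
S_t=\frac N{\alpha t}(\gamma I-yI')=\frac N{\alpha t}\,\gamma\Lambda(\xi)=\xi(1-\xi)r^{2\gamma-2},
\]
which proves (b).

\smallskip\noindent{\bf Step 2.} As $\Lambda(a)\asymp a$, the first identity in \eqref{eq:LY} shows that $1-\xi\asymp y^{2-2\gamma}$. The left side of \eqref{eq:Inear0} equals $\int_0^y(1-\xi(v))v^{\gamma-1}dv$, so \eqref{eq:Inear0} follows.

Logarithmic differentiation of the first expression for $J$ yields
\[
\frac{J'(\xi)}{J(\xi)}=\frac{\nu+1}{\xi(1-\xi)}\Bigl(2\xi-1+\frac{y^\alpha}\alpha\Bigr).
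\]
The identity in (c) thus holds with $\omega:=(1-\xi)J'(\xi)/((\nu+1)J(\xi))$, which is continuous and positive on $(0,y_*]$. That identity also shows that $\omega=1+O(y^{2-2\gamma})$ as $y\to0$. This proves (c). Next,
\[
-y\xi'=\frac{\alpha J(\xi)}{J'(\xi)}=\frac{(2-2\gamma)(1-\xi)}\omega=O(y^{2-2\gamma}),
\]
and the value at $y_*$ is $(4-3\gamma)/2$. As $I''=y^{\gamma-2}((1-\gamma)\xi-y\xi')$, (a) is proved.

Finally, $I(y)/(y_*-y)^2$ is smooth and positive on $(0,y_*]$, and $I(0)>0$. This gives the first assertions of (d), and the continuity of $\mu$ on $(0,y_*]$. From $\zeta'=-\xi y^{\gamma-1}/\zeta$ we get, as $y\to0$,
\[
\mu=d-\alpha+\frac{y\xi'}\xi+\frac{\xi y^\gamma}{2I}=d-\alpha+O(y^\eta).\qedhere
\]
\end{proof}

\subsection{Weighted norms of the profile}

For $t\ge1$ and $r\ge1$ we define
\begin{equation}\label{eq:U}
U(t,x):=\frac{\min(y,y_*)^{\alpha-d}}{1+\sqrt N\,(y_*-y)_+}\;\ee^{-NI(y)} .
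\end{equation}
We also set $w(t):=(1+t)^{\sigma-1}\Theta_*(t)$, so that $w(t)\asymp\ell^{d-\alpha}N^{-1/2}\ee^{-\Lambda_*N}$ for $t\ge1$. By \eqref{eq:Inear0}, there is $c>0$ such that
\begin{equation}\label{eq:Usmall}
U(t,x)\lesssim w(t)\,r^{\alpha-d}\exp\bigl(r^\gamma/\gamma-c\,t^{\sigma-1}r^\alpha\bigr)\qquad\text{for }y\le y_* .
\end{equation}
Indeed $Ny^\alpha=t^{\sigma-1}r^\alpha$. For $y\le y_*/2$ the denominator in \eqref{eq:U} is $\gtrsim\sqrt N$, and for $y\ge y_*/2$ a factor $\sqrt N$ is absorbed by decreasing $c$. Taking $y=y_*$ in \eqref{eq:Inear0}, we also record that
\begin{equation}\label{eq:gap}
y_*^\gamma/\gamma>\Lambda_* .
\end{equation}

\begin{lem}\label{lem:norm}
Fix $R\ge1$ and let $\mathcal N(t):=\|U(t,\cdot)/m\|_{L^{p'}(|x|\ge R)}$. For large $t$, one has $\mathcal N\asymp\Theta$ for {\rm (W1)--(W3)}, and $\mathcal N\lesssim\Theta_*$ for {\rm (W4)}. For {\rm (W4)} with $p<\infty$, one has $\mathcal N=o(\Theta_*)$.
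\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:norm}]
{\bf Step 1. Weights (W1).} We have $U\asymp1$ for $y\ge y_*$ and $U\lesssim1$ for $y\ge y_*/2$. These regions contribute $\asymp\ell^{d/p'-k}$. The remaining one contributes $O(\ell^C\ee^{-cN})$.

\smallskip\noindent{\bf Step 2. Weights (W2) and (W3).} We treat (W3) as the case $s=\gamma$ of \eqref{eq:E}. Let $\Phi(y):=\kappa\ell^sy^s+NI(y)$, so that $E=\min\Phi$ and $\ee^{-NI}/m\asymp\ee^{-\Phi}$. We claim that there are a fixed $y_0>0$ and, for large $t$, a point $y_t\in[3y_0/2,y_*)$ such that
\begin{equation}\label{eq:Laplace}
\begin{gathered}
\Phi-E\gtrsim N\ \text{ on }[0,y_0],\qquad \Phi-E\asymp N(y-y_t)^2\ \text{ on }[y_0,y_*],\\
y_*-y_t\asymp\ell^{s-\gamma}.
\end{gathered}
\end{equation}
Note that $\Phi$ increases on $[y_*,\infty)$.

If $s=\gamma$, then $\Phi'=Ny^{\gamma-1}(\kappa\gamma-\xi)$ on $(0,y_*]$. The claim holds with $y_t=Y(\kappa\gamma)$ and $y_0=y_t/2$, and Lemma~\ref{lem:I}(a) gives $E=\Lambda(\kappa\gamma)N$.

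If $s<\gamma$, take $y_0=y_*/2$. Then $E\le\Phi(y_*)=o(N)$, while $\Phi\ge NI(y_0)$ on $[0,y_0]$. For large $t$ we have $\Phi''\asymp N$ on $[y_0,y_*]$, $\Phi'(y_0)<0$ and $\Phi'(y_*)\asymp\ell^s$, which proves the claim. A Taylor expansion of $\Phi$ at $y_*$, using the value of $I''(y_*^-)$, then gives \eqref{eq:Eexp}.

Now put $v:=\sqrt N(y_*-y)$ and $v_t:=\sqrt N(y_*-y_t)\asymp\ell^{s-\gamma/2}$. On $y_0\le y\le y_*$, the radial volume element is $\asymp\ell^{d-\gamma/2}dv$, and the ratio $(1+v)/(1+v_t)$ and its inverse are at most $1+|v-v_t|$. By \eqref{eq:Laplace}, the norm over this region is
\[
\asymp\ell^{(d-\gamma/2)/p'}(1+v_t)^{-1}\ee^{-E}.
\]
The norm over $y\ge y_*$ is
\[
\asymp\ell^{(d-s)/p'}\ee^{-\Phi(y_*)},\qquad\text{with}\quad\Phi(y_*)-E\asymp v_t^2 .
\]
The norm over $y\le y_0$ is $O(\ell^C\ee^{-E-cN})$. The first contribution dominates if $s\ge\gamma/2$, and the second if $s\le\gamma/2$. In both cases $\mathcal N\asymp t^\beta\ee^{-E}$.

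\smallskip\noindent{\bf Step 3. Weights (W4).} By \eqref{eq:gap}, the region $y\ge y_*$ contributes $o(\Theta_*)$. For $y\le y_*$, \eqref{eq:Usmall} gives
\[
U/m\lesssim\Theta_*(t)\,r^{-d}\,\psi(t^{\sigma-1}r^\alpha),\qquad\psi(v):=v\ee^{-cv}.
\]
If $p'=1$ we use $\int_0^\infty\psi(v)\,dv/v<\infty$. If $p'>1$, the $L^{p'}$ norm of $r^{-d}$ over $r\ge R'$ tends to $0$ as $R'\to\infty$, while $\psi(t^{\sigma-1}r^\alpha)$ is bounded and tends to $0$ locally uniformly as $t\to\infty$. Hence $\mathcal N=o(\Theta_*)$.
\end{proof}

\subsection{Convolution estimates}

\begin{lem}\label{lem:conv}
Each rate satisfies $\Theta(t)\asymp\Theta(t')$ for $|t-t'|\le1$, and
\begin{equation}\label{eq:conv}
\sum_{j=0}^n\Theta_*(j)\,\Theta(n-j)\lesssim\Theta(n).
\end{equation}
Moreover, there is a sequence $\varepsilon_L\to0$ such that, for all $n$,
\begin{equation}\label{eq:convstar}
\sum_{L<j<n-L}\Theta_*(j)\,\Theta_*(n-j)\le\varepsilon_L\,\Theta_*(n).
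\end{equation}
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:conv}]
For (W1)--(W3), $\Theta$ is a power of $1+t$ times $\ee^{-E}$, where $E=0$ for (W1). The function $E$ is nondecreasing and concave, as a minimum of such functions, and $E(0)=0$. It is therefore subadditive. Also $E(v)\le\lambda v^\sigma+C$ for some $\lambda<\Lambda_*$. Thus
\[
\Theta(t-v)\lesssim(1+v)^C\ee^{\lambda v^\sigma}\Theta(t),\qquad0\le v\le t,
\]
and the first two assertions follow.

For $\Theta_*$ the first assertion is clear. If $j\le n/2$, then $n^\sigma-(n-j)^\sigma\le\sigma j^\sigma$, so that
\[
\Theta_*(j)\Theta_*(n-j)\lesssim(1+j)^C\ee^{-(1-\sigma)\Lambda_*j^\sigma}\Theta_*(n).
\]
Summing and using the symmetry $j\leftrightarrow n-j$ gives \eqref{eq:conv} and \eqref{eq:convstar}.
\end{proof}

\section{Estimates on the absorbed dual equation}\label{sec:u}

\subsection{The diffusion}\label{sec:diffusion}

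Since $\FF$ is bounded, the equation $dX_t=-\FF(X_t)dt+\sqrt2\,dW_t$ has a unique weak solution from each point $x$. It is a strong Markov, Feller process with generator $\LL^*=\Delta-\FF\cdot\nabla$, see \cite{SV}. It has a transition density $\Gamma_t$, and for every $T$ there is $C$ such that
\begin{equation}\label{eq:Aronson}
C^{-1}t^{-d/2}\ee^{-C|x-x'|^2/t}\le\Gamma_t(x,x')\le Ct^{-d/2}\ee^{-|x-x'|^2/(Ct)},\qquad0<t\le T,
\end{equation}
see \cite{Aronson,MPZ}. The solution of \eqref{eq:FP} is $S_\LL(t)f_0:=\int f_0(x)\Gamma_t(x,\cdot)\,dx$. Thus $S_\LL(t)$ is a contraction in $L^1$, it is bounded in each $L^q$ locally uniformly in $t$, and $S_\LL(1)$ maps $L^1$ into each $L^q$.

Let $X_T^\sharp:=\sup_{v\le T}|X_v-X_0|$. The boundedness of $\FF$ and Girsanov's theorem give, for all $T,\lambda,\varepsilon>0$,
\begin{equation}\label{eq:paths}
\sup_x\Eb_x\,\ee^{\lambda X_T^\sharp}<\infty,\qquad\inf_x\Pb_x(X_T^\sharp<\varepsilon)>0 .
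\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:G}]
By \eqref{eq:H1}, $\LL^*|x|^2\le C-2|x|^\gamma$. Hence $t^{-1}\int_0^t\Eb_0|X_v|^\gamma dv$ is bounded, and the Krylov-Bogoliubov theorem gives an invariant probability measure. By \eqref{eq:Aronson} it has a positive bounded density $G$, and the measures $\Gamma_1(x,x')dx'$ are mutually equivalent. Under these conditions, Doob's theorem \cite{KS} states that the invariant probability is unique and that $\|\Gamma_t(x,\cdot)-G\|_{L^1}\to0$ for every $x$. We conclude by dominated convergence.
\end{proof}

Let $\PP:=\partial_t-\LL^*$. Suppose that $V$ is bounded and $C^{1,2}$ on a closed space-time region, with $\PP V\ge0$ (resp.\ $\le0$) there. By It\^o's formula, $v\mapsto V(t-v,X_v)$, stopped on the boundary of the region, is then a supermartingale (resp.\ submartingale).

\subsection{Sub- and supersolutions}

Decreasing $\delta$ if necessary, we assume $\delta\le\gamma/2$. On the region
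\[
Q:=\{(t,x):\ R\le r\le y_*\ell\}
\]
we set $z:=\sqrt N\,\zeta(y)=\sqrt{2S}$, $\Psi(z):=\int_z^\infty\ee^{-v^2/2}dv$ and
\begin{equation}\label{eq:V}
V_\pm:=y^{\alpha-d}\exp\Bigl(\mp K_1y^\eta\pm K_2\bigl(r^{-\delta}-K_0\ell^{-\delta}\bigr)\Bigr)\Psi(z).
\end{equation}

\begin{lem}\label{lem:barrier}
One can choose $K_0,K_1,K_2>0$ and $R\ge R_0$ so that, on $Q$, $\PP V_+\ge0$ in the general case, and in addition $\PP V_-\le0$ in the saturated case. Moreover $V_\pm\asymp U$ on $Q$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:barrier}]
We take $R\ge2$, so that $t\ge1$ on $Q$. The function $h:=-\Psi'/\Psi$ satisfies the classical bounds $h\asymp1+z$ and $0\le h-z\le1$ for $z\ge0$. The exponent in \eqref{eq:V} is bounded on $Q$, so $V_\pm\asymp U$.

\smallskip\noindent{\bf Step 1. The Gaussian factor.} Let $b:=\partial_r\log\Psi(z)=-hz_r$. We have $-zz_r=\xi r^{\gamma-1}$ and $-z_r=N^{-1/2}r^{\gamma-1}\xi/\zeta$, with $\xi/\zeta\asymp1$. Since $r^\gamma\lesssim N$ on $Q$,
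\begin{equation}\label{eq:b}
b=(\xi+\rho)\,r^{\gamma-1},\qquad0\le\rho\lesssim N^{-1/2}\lesssim r^{-\gamma/2}.
\end{equation}
Considering $y\le y_*/2$ and $y\ge y_*/2$ separately, we also find
\begin{equation}\label{eq:blow}
r\,b\asymp r^\gamma(N^{-1/2}+\zeta)\gtrsim r^{\gamma/2}.
\end{equation}
Lemma~\ref{lem:I}(b) reads $z_t+zz_r^2+r^{\gamma-1}z_r=0$. As $\Psi''=zh\Psi$, it follows that
\begin{equation}\label{eq:Psi}
\frac{(\partial_t-\Delta+r^{\gamma-1}\partial_r)\Psi(z)}{\Psi(z)}=hz_{rr}-\frac{d-1}r\,b=-\frac br\,\mu(y).
\end{equation}

\smallskip\noindent{\bf Step 2. The main terms.} Write $V_\pm=\ee^{\varphi}\Psi(z)$, with
\[
\varphi=A(y)\pm K_2(r^{-\delta}-K_0\ell^{-\delta}),\qquad A:=(\alpha-d)\log y\mp K_1y^\eta .
\]
Let $\epsilon(x):=x\cdot\FF(x)-r^\gamma$. By \eqref{eq:Psi}, $\PP V_\pm/V_\pm=T_1+T_2+T_3$, where
\begin{gather*}
T_1:=\varphi_t+(r^{\gamma-1}-2b)\varphi_r-\frac br\mu,\\
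T_2:=-\varphi_{rr}-\varphi_r^2-\frac{d-1}r\varphi_r,\qquad T_3:=\frac\epsilon r(b+\varphi_r).
\end{gather*}
We use $\partial_ty=-y/(\alpha t)$, $1/t=y^\alpha r^{-\alpha}$, \eqref{eq:b} and Lemma~\ref{lem:I}(c) to get the exact formula
\begin{equation}\label{eq:T1}
\begin{split}
r^\alpha T_1={}&-\xi\,(\omega yA'+\mu)-\rho\,(2yA'+\mu)\\
&\pm K_2\delta\,r^{-\delta}\Bigl(2\xi-1+2\rho+\frac{K_0}\alpha y^{\alpha+\delta}\Bigr).
\end{split}
\end{equation}
By Lemma~\ref{lem:I}(c) and (d),
\[
\omega yA'+\mu=O(y^\eta)\mp K_1\eta\,\omega\,y^\eta ,
\]
where the $O$ does not depend on $K_1$. This cancellation is what dictates the power $y^{\alpha-d}$. We fix $K_1$ so large that the first term on the right of \eqref{eq:T1} has the sign $\pm$. Since $\xi\to1$ as $y\to0$, we can fix $K_0$ so that $2\xi-1+K_0y^{\alpha+\delta}/\alpha\ge1/2$ on $(0,y_*]$. The second term in \eqref{eq:T1} is $O(r^{-\delta})$. Hence
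\[
\pm T_1\ge(K_2\delta/2-C)\,r^{-\alpha-\delta}.
\]
Here and in Step 3, $C$ is independent of $K_2$ and $R$.

\smallskip\noindent{\bf Step 3. The remainders.} Assume $K_2R^{-\delta}\le1$. Then $|\varphi_r|\le C/r$ and $|\varphi_{rr}|\le C/r^2$, so $|T_2|\le Cr^{-2}\le Cr^{-\alpha-\delta}$. By \eqref{eq:b} and \eqref{eq:blow}, $0\le b+\varphi_r\le Cr^{\gamma-1}$ if $R$ is large. Thus \eqref{eq:H1} gives $T_3\ge-Cr^{-\alpha-\delta}$, and \eqref{eq:H2} gives $T_3\le Cr^{-\alpha-\delta}$. It remains to choose $K_2$ large, and then $R$ large.
\end{proof}

\subsection{The survival probability}

We fix $R$ as in Lemma~\ref{lem:barrier}, denote by $B_R$ the closed ball of radius $R$, and set
\[
\tau:=\inf\{v\ge0:X_v\in B_R\},\qquad u(t,x):=\Pb_x(\tau>t).
\]
Note that $u=0$ on $B_R$.

\begin{prop}\label{prop:u}
In the general case, $u\lesssim U$ for $t\ge1$ and $r\ge R$. In the saturated case, there is $t_0$ such that $u\gtrsim U$ for $t\ge t_0$ and $r\ge3R$.
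\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:u}]
{\bf Step 1. Upper bound.} For $y\ge y_*$ we have $U\asymp1$, and there is nothing to prove. For $(t,x)\in Q$, stop $(t-v,X_v)$ when it meets $\{r=R\}$ or $\{y=y_*\}$. This happens for some $v\le t-R^\alpha/\alpha$. On the event $\{\tau>t\}$ the process stops on $\{y=y_*\}$, where $V_+\gtrsim1$. The supermartingale property gives $V_+(t,x)\gtrsim u(t,x)$.

\smallskip\noindent{\bf Step 2. Lower bound for $y\ge y_*$.} Let $\vartheta:=1-\sigma/2\in(1/2,1)$ and $Z:=t^{-\vartheta}(r^\alpha/\alpha-t)$. Define $H$ on $[-1,\infty)$ by $H(-1)=0$ and
\[
H'(Z):=\ee^{-Z^2}\quad(Z\le0),\qquad H'(Z):=\bigl((1+Z)\ee^{-Z}\bigr)^{1/4}\quad(Z\ge0).
\]
This function is $C^2$, increasing and bounded.

Consider the region $\{Z\ge-1,\ t\ge t_0\}$ with $t_0$ large. There, $y^\alpha=\alpha(1+Zt^{-\sigma/2})$ belongs to $[1/2,2(1+Z_+)]$, and so does $y^{2-2\gamma}=(y^\alpha)^{1-\sigma}$. In particular $r^\alpha\ge t_0/2$. Hence $r\ge2R$ and, by \eqref{eq:H2},
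\[
\LL^*(r^\alpha/\alpha)=-1+(d-\gamma-\epsilon)r^{-\gamma}\ge-1 .
\]
Since $Z_t=-t^{-\vartheta}-\vartheta Z/t$ and $|\nabla Z|^2=y^{2-2\gamma}/t$, we obtain
\[
-\PP H(Z)\ge\frac{H'}t\Bigl(\vartheta Z+y^{2-2\gamma}\frac{H''}{H'}\Bigr)\ge0 .
\]
The last inequality holds because $H''/H'$ equals $-2Z$ for $Z\le0$ and $-Z/(4(1+Z))$ for $Z\ge0$.

Start from a point with $t\ge t_0$ and $y\ge y_*$, that is $Z\ge0$. By the submartingale property, with probability at least $H(0)/H(\infty)$ the process $(t-v,X_v)$ stays in $\{Z>-1\}$, and hence in $\{r\ge2R\}$, up to $v=t-t_0$. By \eqref{eq:paths},
\begin{equation}\label{eq:ut0}
\inf\{u(t_0,x):\ r\ge3R/2\}>0 .
\end{equation}
The Markov property now gives $u\gtrsim1$ for $t\ge t_0$ and $y\ge y_*$.

\smallskip\noindent{\bf Step 3. Lower bound on $Q$.} The function $V:=V_--\exp(-2K_2(2R)^{-\delta})\,V_+$ satisfies $\PP V\le0$ on $Q$. We have
\[
V_-/V_+=\exp\bigl(2K_1y^\eta+2K_0K_2\ell^{-\delta}-2K_2r^{-\delta}\bigr).
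\]
Therefore $V\gtrsim V_+$ for $r\ge3R$. If $t_0$ has been taken large enough, we also have $V\le0$ for $t\ge t_0$ and $R\le r\le3R/2$.

Stop $(t-v,X_v)$ on the boundary of $Q\cap\{t\ge t_0\}$. On that boundary $V\le Cu$, by the last observation, Step 2 and \eqref{eq:ut0}. By the strong Markov property, $u(t,x)$ is the expectation of $u$ at the stopping point. By the submartingale property, $V(t,x)$ is at most the expectation of $V$ there. Hence $V\le Cu$ on $Q\cap\{t\ge t_0\}$, which ends the proof.
\end{proof}

We next consider the last visit to the ball. We write $\langle f,g\rangle:=\int fg\,dx$ and define
\[
\chi_0:={\bf 1}_{B_R},\qquad\chi_i(x):=\Eb_x\bigl[{\bf 1}_{\tau<1}\,u(i-1,X_1)\bigr]\quad(i\ge1).
\]
A path which avoids $B_R$ during $[1,i]$ satisfies either $\tau>i$ or $\tau<1$. Therefore
\begin{equation}\label{eq:chi}
\Eb_x\,u(i-1,X_1)=u(i,x)+\chi_i(x),\qquad i\ge1 .
\end{equation}

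\begin{cor}\label{cor:u}
In the general case, for all $t\ge0$ and all integers $i,n\ge0$,
\[
u(t,x)\lesssim w(t)\,\ee^{|x|},\qquad\chi_i(x)\lesssim w(i)\,\ee^{-|x|},\qquad\langle G,u(n)\rangle\lesssim\Theta_*(n).
\]
In the saturated case, $\langle G,u(n)\rangle\asymp\Theta_*(n)$.
\end{cor}

\begin{proof}[Proof of Corollary~\ref{cor:u}]
The first bound is trivial for $t\le1$. For $t\ge1$, it follows from Proposition~\ref{prop:u} and \eqref{eq:Usmall} when $y\le y_*$, and from $u\le1$ and \eqref{eq:gap} when $y\ge y_*$. In particular $\tau<\infty$ almost surely. On $\{\tau<1\}$ we have $|x|+|X_1|\le2R+3X_1^\sharp$, so the second bound follows from the first and \eqref{eq:paths}.

Since $G$ is invariant, \eqref{eq:chi} gives $\langle G,u(i-1)\rangle-\langle G,u(i)\rangle=\langle G,\chi_i\rangle$. Hence
\[
\langle G,u(n)\rangle=\sum_{i>n}\langle G,\chi_i\rangle\lesssim\sum_{i>n}w(i)\asymp\Theta_*(n),
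\]
where we used $-\Theta_*'\sim\sigma\Lambda_*w$. In the saturated case, Proposition~\ref{prop:u} and $I\le\Lambda_*$ give $u(i-1,\cdot)\gtrsim w(i)$ on $\{3R\le r\le4R\}$ for large $i$. By \eqref{eq:Aronson}, $\chi_i\gtrsim w(i)$ on $B_R$, and the reverse inequality follows.
\end{proof}

\section{The general case - upper bounds}\label{sec:upper}

Let
\[
D(t):=\sup_{x\in B_R}\|\Gamma_t(x,\cdot)-G\|_{L^1}\quad(t>0),\qquad D(t):=2\quad(t\le0).
\]
This function is nonincreasing. It tends to $0$ by dominated convergence, since \eqref{eq:Aronson} gives
\[
D(t+1)\lesssim\int\ee^{-c|x'|^2}\|\Gamma_t(x',\cdot)-G\|_{L^1}\,dx'.
\]
The strong Markov property at $\tau$ yields $\|\Gamma_n(x,\cdot)-G\|_{L^1}\le\Eb_xD(n-\tau)$. Consequently, for any $f_0\in L^1$ and any integer $n\ge0$,
\begin{equation}\label{eq:entrance}
\begin{gathered}
\|S_\LL(n)f_0-\Pi f_0\|_{L^1}\le\sum_{j\ge0}a_j\,D(n-j),\\
a_j:=\int|f_0(x)|\,\Pb_x(\lceil\tau\rceil=j)\,dx .
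\end{gathered}
\end{equation}
Observe that $\sum_ja_j=\|f_0\|_{L^1}$ and $\sum_{i>j}a_i=\langle|f_0|,u(j)\rangle$.

\subsection{Decay for solutions starting in the ball}

\begin{prop}\label{prop:D}
In the general case, $D(n)\lesssim\Theta_*(n)$ for all integers $n\ge0$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:D}]
Fix an integer $K\ge1$ with $D(K)\le1/4$. For $x\in B_R$, we apply \eqref{eq:entrance} to $f_0:=\Gamma_K(x,\cdot)-G$, which has mass zero. Then $\sum_ja_j\le1/4$. Since $|f_0|\le\Gamma_K(x,\cdot)+G$, Corollary~\ref{cor:u} and \eqref{eq:paths} give
\[
\sum_{i\ge j}a_i\le C\,\Theta_*(j),
\]
with $C$ independent of $x\in B_R$ and $j$.

Fix $L$ such that $C\varepsilon_L\le1/8$, with $\varepsilon_L$ as in \eqref{eq:convstar}, and let $M_n:=\max_{0\le j\le n}D(j)/\Theta_*(j)$. For $n>2L$, we split the sum in \eqref{eq:entrance} into the ranges $j\le L$, $L<j<n-L$ and $j\ge n-L$. Taking the supremum over $x$, we get
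\[
D(n+K)\le\frac14M_n\max_{0\le j\le L}\Theta_*(n-j)+\frac18M_n\Theta_*(n)+2C\,\Theta_*(n-L).
\]
For fixed $j$, $\Theta_*(n-j)/\Theta_*(n+K)\to1$ because $\sigma<1$. So there is $n_0$ such that
\[
\frac{D(n+K)}{\Theta_*(n+K)}\le\frac12M_n+3C,\qquad n\ge n_0 .
\]
By induction, $M_n\le\max(M_{n_0+K},6C)$ for every $n$.
\end{proof}

\subsection{Decay in weighted spaces}

\begin{proof}[Proof of Theorem~\ref{th:main}(i)]
Let $\|f_0\|_{L^p(m)}=1$. Since $1/m\in L^{p'}$, we have $\|f_0\|_{L^1}\lesssim1$. By H\"older's inequality, Proposition~\ref{prop:u} and Lemma~\ref{lem:norm},
\[
\langle|f_0|,u(j)\rangle\le\|u(j)/m\|_{L^{p'}}\lesssim\Theta(j).
\]
Thus $\sum_{i\ge j}a_i\lesssim\Theta(j)$ for all $j\ge0$. From \eqref{eq:entrance}, Proposition~\ref{prop:D} and \eqref{eq:conv}, we obtain
\begin{equation}\label{eq:L1}
\|S_\LL(n)f_0-\Pi f_0\|_{L^1}\lesssim\sum_{j=0}^n\Theta(j)\Theta_*(n-j)+\Theta(n)\lesssim\Theta(n).
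\end{equation}
For $t\ge1$, take $n:=\lfloor t\rfloor-1$ and apply $S_\LL(t-n)$, which fixes $G$ and is uniformly bounded from $L^1$ to $L^q$. This gives \eqref{eq:upper}. For $t\le1$ and $q=p$, \eqref{eq:upper} follows from \eqref{eq:Aronson} and $G\in L^p$.
\end{proof}

\section{The saturated case - lower bounds}\label{sec:lower}

The next lemma is a converse to \eqref{eq:entrance}.

\begin{lem}\label{lem:exit}
Let $f_0\in L^p(m)$ and $g(t):=S_\LL(t)f_0-\Pi f_0$. For $t\ge1$, any integer $L\ge1$ and $n:=\lceil t\rceil+L$,
\begin{equation}\label{eq:exit}
|\langle g(0),u(n)\rangle|\le C_L\|g(t)\|_{L^q}+C\,L^{\sigma-1}\,\Theta(n)\,\|f_0\|_{L^p(m)} .
\end{equation}
The constants do not depend on $t$ or $f_0$, and $C$ does not depend on $L$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:exit}]
By \eqref{eq:chi}, for $1\le i\le n$,
\[
\langle g(n-i+1),u(i-1)\rangle-\langle g(n-i),u(i)\rangle=\langle g(n-i),\chi_i\rangle .
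\]
We sum over $i$. Since $u(0)=1-\chi_0$ and $\M(g(n))=0$, we find
\[
\langle g(0),u(n)\rangle=-\sum_{i=0}^n\langle g(n-i),\chi_i\rangle .
\]
For $i\le L$ we have $n-i\in[t,t+L+1]$, so that $\|g(n-i)\|_{L^q}\le C_L\|g(t)\|_{L^q}$. Also $\chi_i\in L^{q'}$ by Corollary~\ref{cor:u}. These terms give the first part of \eqref{eq:exit}.

For $i>L$ we have $\chi_i\lesssim w(i)\le L^{\sigma-1}\Theta_*(i)$. By \eqref{eq:L1} and \eqref{eq:conv}, these terms give the second part.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(ii)]
It suffices to find $c,C'>0$ and, for each large $n$, a datum $f_0$ such that
\begin{equation}\label{eq:test}
\|f_0\|_{L^p(m)}\le C',\qquad|\langle f_0-\Pi f_0,u(n)\rangle|\ge c\,\Theta(n).
\end{equation}
Indeed, fix $L$ so large that \eqref{eq:test} is available for all $n>L$ and $CC'L^{\sigma-1}\le c/2$. Then \eqref{eq:exit} and Lemma~\ref{lem:conv} give $\|g(t)\|_{L^q}\gtrsim\Theta(\lceil t\rceil+L)\gtrsim\Theta(t)$ for all $t\ge1$.

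For (W1)--(W3), Proposition~\ref{prop:u} and Lemma~\ref{lem:norm}, used with radius $3R$, show that $\|u(n)/m\|_{L^{p'}}\gtrsim\Theta(n)$ for large $n$. By duality there is $f_1$ with $\|f_1\|_{L^p(m)}=1$ and $\langle f_1,u(n)\rangle\gtrsim\Theta(n)$. The function
\[
f_0:=f_1-\M(f_1)\,|B_R|^{-1}{\bf 1}_{B_R}
\]
has mass zero, and it satisfies \eqref{eq:test} because $u$ vanishes on $B_R$.

For (W4), take $f_0:={\bf 1}_{B_R}$. By Corollary~\ref{cor:u},
\[
|\langle f_0-\Pi f_0,u(n)\rangle|=|B_R|\,\langle G,u(n)\rangle\gtrsim\Theta_*(n).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:individual}]
The upper bound is \eqref{eq:upper}. Since $p<\infty$, Proposition~\ref{prop:u} and the last assertion of Lemma~\ref{lem:norm} give $\langle f_0,u(n)\rangle=o(\Theta_*(n))$. On the other hand, $|\langle\Pi f_0,u(n)\rangle|\gtrsim|\M(f_0)|\,\Theta_*(n)$ by Corollary~\ref{cor:u}. Hence the single datum $f_0$ satisfies \eqref{eq:test} for all large $n$, and the lower bound follows from Lemma~\ref{lem:exit} as in the previous proof.
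\end{proof}

\end{document}
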